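\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{nosep,topsep=1ex}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\caG}{\mathcal{G}}

\title{Worst-Case Memory Reallocation:\\ Square-Root Overhead and a Tight Trade-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Memory Reallocation problem}, objects of arbitrary sizes arrive and depart online, and each must be stored contiguously in a memory that may be up to $1-\eps$ full. The \emph{overhead} of an update is the volume it moves divided by the size of the updated object. Jin (2026) achieved overhead $\polylog(\eps^{-1})$ in expectation. For overhead that holds on every update, or even with high probability, the best known bounds were the folklore $O(\eps^{-1})$ and Jin's $\Omega(\eps^{-1/14})$.

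We give a \emph{deterministic} allocator with overhead $\Ot(\eps^{-1/2})$ on \emph{every} update. For resizable allocators we determine the whole trade-off between expected overhead $A$ and high-probability overhead $W\ge A$: up to polylogarithmic factors, the pair is achievable if and only if $AW\ge\eps^{-1}$. For unrestricted allocators we prove $A^2W=\Omega(\eps^{-1})$, which raises the high-probability lower bound to $\Omega(\eps^{-1/3})$.

We also prove a strong form of Jin's conjecture on tiny objects, by showing that they admit deterministic worst-case overhead $O(\log\eps^{-1})$. This gives the first deterministic allocator with polylogarithmic amortized overhead for objects of all sizes.
\end{abstract}

\section{Introduction}

A memory manager that may move data can run its memory almost full. A system that cares about throughput wants to move little on average, and a system that cares about latency wants to move little on each request. This paper studies the second goal and its conflict with the first.

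\paragraph*{Memory Reallocation.}
There are $M$ memory slots and a set of \textbf{\emph{objects}}, initially empty, that changes through online insertions and deletions (\textbf{\emph{updates}}). An object of size $\mu$ needs $\mu$ consecutive slots of its own. The \textbf{\emph{volume}} $V$, which is the total size of the live objects, never exceeds $(1-\eps)M$, where $0<\eps\le 1/2$ is known. The \textbf{\emph{cost}} of an update is the total size of the objects that are moved, inserted or deleted. Its \textbf{\emph{overhead}} is the cost divided by the size of the updated object. We seek bounds that depend only on $\eps$ and hold for all $M$.

For randomized allocators the update sequence is fixed in advance, and bounds in expectation or with high probability refer to each single update. The \textbf{\emph{amortized overhead}} of a sequence is its total cost divided by the total size of its updates. Following \cite{FKSW24}, an allocator is \textbf{\emph{resizable}} if it always keeps the objects inside $[0,V+\eps M)$.\footnote{Jin \cite{Jin26} asks for the shorter prefix $[0,V/(1-\eps))$. Our upper bounds refer to the definition of \cite{FKSW24}. Our lower bounds hold under both definitions.}

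\paragraph*{Previous results.}
A folklore deterministic allocator has overhead $O(\eps^{-1})$ on every update. Kuszmaul \cite{Kus23} obtained expected overhead $O(\log\eps^{-1})$ for \emph{tiny} objects, those of size at most $\eps^4M$. For arbitrary sizes, Farach-Colton, Kuszmaul, Sheffield, and Westover \cite{FKSW24} obtained expected overhead $\Ot(\eps^{-1/2})$, and Jin \cite{Jin26} reduced this to $O(\log^4\eps^{-1}(\log\log\eps^{-1})^2)$. Here and below, $\Ot$ hides $\polylog(\eps^{-1})$ factors. All three of these allocators are resizable.

The allocators of \cite{FKSW24,Jin26} occasionally rebuild the entire memory. Jin proved that some expensive updates are unavoidable: an overhead bound that holds with high probability must be $\Omega(\eps^{-1/14})$. He pointed out that the folklore exponent $1$ was still the best known for such guarantees, and asked for a smaller one, with high probability or deterministically \cite[Section 6]{Jin26}. We address the following question.
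\begin{quote}\centering\itshape
How small can the overhead be on every update,\\ and what does such a guarantee cost on average?
\end{quote}

\subsection{Our results}

\paragraph*{Upper bounds.}
We give the first improvement on the worst-case overhead of the folklore allocator.

\begin{theorem}[Section~\ref{sec:alloc}]\label{thm:det}
There is a deterministic allocator with overhead $\Ot(\eps^{-1/2})$ on every update.
\end{theorem}

This is one end of a trade-off. At the other end, the bounds of Jin's allocator and of the folklore allocator hold simultaneously, up to polylogarithmic factors.

\begin{theorem}[Section~\ref{sec:alloc}]\label{thm:trade}
Let $1\le A\le\eps^{-1/2}$ and $W=1/(\eps A)$, and let $c\ge1$ be a constant.
\begin{enumerate}[label=(\alph*)]
\item There is an allocator with expected overhead $\Ot(A)$ whose overhead never exceeds $\Ot(W)$.
\item There is a resizable allocator with expected overhead $\Ot(A)$ whose overhead on each update is $\Ot(W)$ with probability at least $1-\eps^c$.
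\end{enumerate}
\end{theorem}

The failure probability in (b) cannot be removed. A resizable allocator that never fails has worst-case overhead $\Omega(\eps^{-1})$ once the sizes span an exponential range (Proposition~\ref{prop:strict}). On objects larger than $\eps^4M$, the allocator of Theorem~\ref{thm:det} is itself resizable.

\paragraph*{Lower bounds.}
For resizable allocators, every point of the trade-off is optimal.

\begin{theorem}[Section~\ref{sec:lb}]\label{thm:lb}
Let $A,W$ be positive integers. Suppose that the overhead $X$ of every update of an allocator satisfies $\Pr[X>W]\le\eps$ and $\Ex[\min\{X,W\}]\le A$.
\begin{enumerate}[label=(\alph*)]
\item If the allocator is resizable, then $AW=\Omega(\eps^{-1})$.
\item In any case, $A^2W=\Omega(\eps^{-1})$.
\end{enumerate}
\end{theorem}

The condition on $A$ holds whenever the expected overhead is at most $A$, and it holds automatically for $A=W$. So we obtain the following characterization.

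\begin{corollary}
For $1\le A\le W$, a resizable allocator can have expected overhead $\Ot(A)$ together with high-probability overhead $\Ot(W)$ if and only if $AW=\widetilde\Omega(\eps^{-1})$. The optimal high-probability overhead of resizable allocators is $\widetilde\Theta(\eps^{-1/2})$.
\end{corollary}

Theorem~\ref{thm:lb}(b) has three consequences for unrestricted allocators. The high-probability lower bound rises from $\Omega(\eps^{-1/14})$ to $\Omega(\eps^{-1/3})$. Polylogarithmic expected overhead forces $W=\widetilde\Omega(\eps^{-1})$, which matches Theorem~\ref{thm:trade}(a). Finally, a bound $S$ on the expected squared overhead must satisfy $S=\Omega(\eps^{-1/3})$, as one sees by taking $A=\lceil\sqrt S\,\rceil$ and $W=\lceil\sqrt{S/\eps}\,\rceil$. Jin proved $S=\Omega(\eps^{-1/7})$, though his instance, unlike ours, has all sizes within a constant factor. We do not close the gap between the exponents $1/3$ and $1/2$ for unrestricted allocators.

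\paragraph*{Tiny objects.}
Jin conjectured that tiny objects admit polylogarithmic overhead with high probability \cite[Section 6]{Jin26}. We show that Kuszmaul's bound can be attained with no randomness at all.

\begin{theorem}[Section~\ref{sec:alloc}]\label{thm:tiny}
For objects of size at most $\eps^4M$, there is a deterministic allocator with overhead $O(\log\eps^{-1})$ on every update.
\end{theorem}

Tiny objects were also the obstacle to derandomizing Jin's allocator \cite[footnote in Section 4.2]{Jin26}, and our construction removes it.

\begin{corollary}[Section~\ref{sec:alloc}]\label{cor:amort}
There is a deterministic resizable allocator with amortized overhead $\polylog(\eps^{-1})$ for objects of all sizes.
\end{corollary}

\subsection{Technical overview}

\paragraph*{Upper bounds.}
Consider first $N=AW$ objects of size about $1$, to be packed with almost no gaps. We start from the substitution strategy of \cite{FKSW24} and the bundling of \cite{Jin26}. Objects are grouped into small bundles with few distinct sizes, and a deleted object's bundle is swapped with an equally large bundle near the right end. Jin's allocator uses large rebuilds for two purposes: to rebundle, and to bring substitutes to the right end.

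We avoid the first kind of rebuild by bundling only about $W$ objects at a time. This leaves about $N/W=A$ distinct sizes. For the second kind, observe that when a large region is rebuilt, only about $W$ bundles need to enter or leave it, and the rest merely shift. We let those bundles travel through the region as a \emph{train}, in local steps of cost about $W$. This handles about $\eps^{-1}$ objects.

For more objects we use many copies of this structure. Each copy has one fixed end, while the region it lives in must be able to slide. A folding construction tiles any interval by pieces with fixed ends, so that the tiling changes slowly as the interval moves.

Tiny objects span unboundedly many scales and need a different method. We keep them in aligned pages, where large pages may evict small ones. A weighted averaging argument always finds a block whose complete cascade of evictions has volume $O(\log\eps^{-1})$ times the block. To spread this work over updates, only pages of the next smaller size need to be moved gradually. All pages below that size are smaller than the updated object and can be moved at once.

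\paragraph*{Lower bounds.}
As in \cite{FKSW24} and \cite[Proposition 1.6]{Jin26}, we gradually replace objects of one size by objects of a nearly equal size, here $a$ by $a+1$. Those proofs choose the sizes so that no two different collections have the same sum. We need this only for collections that one update can move, so $a=\Theta(W)$ suffices, and we can tolerate $W$ empty slots. The $i$-th object from the left must then drift by about $i$ slots, and it gains only $O(W)$ each time it is moved.

Without resizability we also use Jin's ideas of a finger object, which fills the free space, and of a surprise inspection. He anchors the finger with many objects of a third size. We anchor it with a single \emph{wall}, which is too heavy for ordinary updates to move.

\subsection{Related works}

\paragraph*{Memory (re)allocation.}
Naor and Teague \cite{NT01} and Kuszmaul \cite{Kus23} studied history-independent allocation. Bender, Farach-Colton, Fekete, Fineman, and Gilbert \cite{BFFFG17} gave a cost-oblivious resizable allocator and partially deamortized it. For linear costs, its worst-case cost is $O(\mu/\eps)$ plus a term proportional to the largest object size. Tight bounds for allocation without moves appear in \cite{BCFKKW26}, and the regime where only a fraction of the allocated volume may be moved is studied in \cite{BP11,CP13}.

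\paragraph*{Techniques.}
Spreading rebuilds over updates is a classical idea \cite{Ove83}, and our geometric zones resemble the tape simulation of Hennie and Stearns \cite{HS66}. Pages devoted to one size class, with one partial page per class, are used in Compact-fit \cite{CKPSSS08}. Our averaging argument for evictions can be viewed as a derandomization of Kuszmaul's allocator for power-of-two sizes \cite{Kus23}.

\subsection*{Paper organization}
Section~\ref{sec:prelim} states our conventions and the two lemmas that we import. Section~\ref{sec:comb} proves the bundling and folding lemmas. The allocators are built in Section~\ref{sec:alloc}, and the lower bounds are in Section~\ref{sec:lb}. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notations.}
We write $\log$ for the binary logarithm and set $\lambda=\log\eps^{-1}$. The size of an update is the size of the updated object. We may describe an update as a sequence of moves, of which only the final result has to be a valid allocation. Its cost is at most the total size of the objects involved.

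\paragraph*{Real-interval setting.}
In the upper bounds we allow real locations and rescale lengths freely. When the sizes are integers, rounding all locations down gives a valid discrete allocation with no additional moves \cite[Observation 2.2]{Jin26}. We sometimes round sizes up by a factor of at most $2$, which affects the overhead by at most that factor.

\paragraph*{Imported results.}
The first lemma rests on an argument of Erd\H{o}s and S\'ark\"ozy \cite{ES92}.

\begin{lemma}[{\cite[Lemma 3.4]{Jin26}}]\label{lem:static}
Let $w\ge4$. Any multiset of $n$ integers from $\{1,\dots,w\}$ can be partitioned into groups of $O(\log w)$ elements, so that the group sums take $O(\log(2n)\log\log w)$ distinct values.
\end{lemma}

\begin{lemma}[{\cite[Lemma 4.1 and the footnote in Section 4.2]{Jin26}}]\label{lem:jin}
Suppose that the volume $V$ is always at most $(1-\delta)M$ and that all sizes are at least $\delta^{O(1)}M$. There is an allocator that keeps the objects in $[0,V+\delta M)$ and has expected overhead $\polylog(\delta^{-1})$. There is also a deterministic one with amortized overhead $\polylog(\delta^{-1})$.
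\end{lemma}

Theorems~\ref{thm:det} and~\ref{thm:tiny} do not use Lemma~\ref{lem:jin}.

\section{Combinatorial lemmas}\label{sec:comb}

We first make Lemma~\ref{lem:static} dynamic. We maintain disjoint sets of objects called \emph{bundles}, and call the remaining objects \emph{loose}. The size of a bundle is the total size of its objects. An \emph{operation} creates a bundle from loose objects, dissolves a bundle into loose objects, or inserts or deletes a loose object. Its size is that of the bundle or object concerned.

\begin{lemma}[Bundling]\label{lem:bundle}
Let $1\le A\le W$, where $N=AW\ge4$ is an integer, and let $L=\log N$. Suppose that all sizes are multiples of $1/N$ in $[1,W)$ and that the volume is at most $2N$. A deterministic algorithm serves each update of size $\mu$ by operations of total size $O(L^2\mu)$, so that after every operation:
\begin{enumerate}[label=(\roman*)]
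\item each bundle has size $O(WL)$, and the loose objects have total size $O(WL^2)$;
\item the bundles have $O(AL^3)$ distinct sizes.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat each of the $O(L)$ scales $[2^i,2^{i+1})$ separately. Scale $i$ has at most $n=2N/2^i$ objects. Divide its updates into \emph{epochs} of $m=\lceil W/2^i\rceil$ updates. At the start of an epoch, apply Lemma~\ref{lem:static} with $w=N^2$ to the loose objects of the scale, with sizes multiplied by $N$. Call the resulting groups \emph{plans}. A plan has at most $\beta=O(L)$ objects, which stay loose for now. Serve each update of the scale as follows.
\begin{enumerate}
\item If it deletes a member of a bundle or plan, dissolve that bundle or cancel that plan. Then insert or delete the object as a loose object.
\item Dissolve the oldest bundle of the scale, if there is one.
\item Turn $2\beta$ of the remaining plans into bundles, or all of them if fewer remain.
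\end{enumerate}
These operations have total size $O(\beta^2\mu)$.

We claim that every epoch starts with at most $2\beta m$ loose objects. If an epoch does, then it has at most $2\beta m$ plans, and none remains at its end. Each update adds at most $2\beta$ loose objects that belong to no plan, so the next epoch also satisfies the claim. Hence there are never more than $4\beta m$ loose objects, and their total size is $O(WL)$. Summing over the scales gives (i).

A new bundle has fewer than $n$ older ones, so Step 2 dissolves it within $n$ further updates. The existing bundles therefore come from at most $n/m+2=O(A)$ epochs, each of which contributes $O(L^2)$ sizes. Summing over the scales gives (ii).
\end{proof}

The second lemma tiles a moving interval by pieces that each have one fixed end. Fix an integer $h\ge1$. A \emph{cell} is an interval $[i,i+1)$ with $i\in\mathbb Z$, and a \emph{segment} is an interval $[i2^j,(i+1)2^j)$ with $1\le j\le h$. A segment $D$ with midpoint $p$ and an assigned radius $r(D)$ has two \emph{arms}, $[p-r(D),p)$ and $[p,p+r(D))$.

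\begin{lemma}[Folding]\label{lem:fold}
For every interval $I$ of cells one can choose integer radii $0\le r(D)\le|D|/2$ so that:
\begin{enumerate}[label=(\roman*)]
\item the arms are disjoint, lie in $I$, and cover all but at most two cells of $I$;
\item at most $2|I|/2^h+4h$ arms have positive length;
\item adding or removing a cell at an end of $I$ changes at most $h$ radii, each by one.
\end{enumerate}
\end{lemma}

\begin{proof}
We define an interval of cells $R(D)\subseteq D$ for every segment, from long to short. If $|D|=2^h$, let $R(D)=I\cap D$. Given $R(D)$, call one of its cells \emph{matched} if its mirror image in the midpoint $p$ of $D$ also lies in $R(D)$. The matched cells form an interval $[p-r,p+r)$, and we set $r(D)=r$. The unmatched cells form an interval in one half of $D$. Pass this interval to that half, and pass the empty interval to the other half. If $|D|=2$, an unmatched cell is left uncovered.

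A segment of length $2^h$ inside $I$ is covered by its own two arms. At most two other segments of that length meet $I$. Within each of them, at most one segment of every length has $R(D)\ne\varnothing$, and at most one cell is left uncovered. This gives (i) and (ii).

For (iii), add a cell to $R(D)$. If its mirror image is absent, the new cell is unmatched and $r(D)$ is unchanged. Otherwise the mirror image stops being unmatched and $r(D)$ grows by one. In both cases exactly one cell changes in what is passed down. Removing a cell is the reverse process. So at most one radius changes for each of the $h$ lengths.
\end{proof}

\section{The allocator}\label{sec:alloc}

Rescale the memory to $[0,1)$. By decreasing $\eps$ by a constant factor, assume that $\eps^{-1}$ is a sufficiently large power of two. Our upper bounds follow from two lemmas.

\begin{lemma}\label{lem:large}
Let $d\ge4$ be a constant integer, and let $1\le A\le W$ with $AW=\eps^{-1}$. For objects larger than $\eps^d$, there is an allocator that keeps the objects in $[0,V+\eps/4)$, always has overhead $\Ot(W)$, and has expected overhead $\Ot(A)$. Without the last requirement it can be made deterministic.
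\end{lemma}

\begin{lemma}\label{lem:window}
Let $u\le16\eps^4$ be a power of two. Suppose that objects of size at most $u$ must be kept in a \emph{window} $[x,y)\subseteq[0,1)$, whose endpoints the adversary may move between updates, and that $y-x\ge V+\eps/4$ always holds. A deterministic allocator serves an update of size $\mu$ at cost $O(\lambda\mu)$, and the move of an endpoint by distance $\Delta$ at cost $O(\lambda(\Delta+u))$.
\end{lemma}

\begin{proof}[Proof of the upper bounds assuming Lemmas~\ref{lem:large} and~\ref{lem:window}]
Theorem~\ref{thm:tiny} is Lemma~\ref{lem:window} with the window $[0,1)$. The factor $16$ absorbs the rounding of $\eps$ to a power of two, and the folklore allocator covers constant $\eps$.

For the other results let $d=\lceil c\rceil+3$ and $u=\eps^d$, taking $c=1$ where it is not specified. Let $V_1$ be the volume of the objects larger than $u$, and let $V_2$ be the volume of the other objects, which we call small. Store the former by Lemma~\ref{lem:large}, and the latter by Lemma~\ref{lem:window} with $x=V_1+\eps/4$ and $y=1$. An update of size $\mu>u$ moves $x$ by $\mu$, at cost $O(\lambda\mu)$. This proves Theorems~\ref{thm:det} and~\ref{thm:trade}(a).

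For resizability, take instead $y=V_1+\widehat V+3\eps/4$, where $\widehat V$ is an estimate of $V_2$, initially $0$. When both endpoints move, first move the one that enlarges the window. Choose $\theta\in(0,\eps/8]$ uniformly. Refresh $\widehat V$ to $V_2$ after each small update during which the cumulative size of all small updates reaches a new point of $\{\theta,\theta+\eps/8,\theta+2\eps/8,\dots\}$. Then $|\widehat V-V_2|\le\eps/8+u\le\eps/4$ at all times. Hence $y-x\ge V_2+\eps/4$ and $y\le V_1+V_2+\eps\le1$.

A refresh costs $O(\lambda\eps)$. A small update of size $\mu$ causes one with probability $8\mu/\eps\le\eps^c$, which adds $O(\lambda)$ to its expected overhead. This proves Theorem~\ref{thm:trade}(b). For Corollary~\ref{cor:amort}, fix $\theta=\eps/8$, and replace Lemma~\ref{lem:large} by the deterministic allocator of Lemma~\ref{lem:jin} with $\delta=\eps/4$.
\end{proof}

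Sections~\ref{sec:store}--\ref{sec:many} prove Lemma~\ref{lem:large}, and Section~\ref{sec:tiny} proves Lemma~\ref{lem:window}.

\subsection{The store}\label{sec:store}

Let $t=2^J\ge2$ and $K>0$. A \emph{store} holds \emph{boxes}, each of size at most $K$. At any time the boxes have total size at most $tK$ and at most $t$ distinct sizes. The boxes of one size form a stack, which changes by pushes and pops.

We measure time by a clock that starts at $0$ and advances continuously by $\sigma$ during a push or pop of a box of size $\sigma$. Let $T_j=2^jK/t$. For an arbitrary offset $\omega\in(0,T_0]$, a \emph{tick} occurs at each of the times $\omega,\omega+T_0,\omega+2T_0,\dots$.

\begin{lemma}\label{lem:store}
One can deterministically divide the boxes into a \emph{body}, which is packed without gaps from location $0$, and an unordered set called the \emph{front}, so that:
\begin{enumerate}[label=(\roman*)]
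\item the front has total size at most $21K$;
\item a box joins the front when its push begins, and is in the front when its pop ends;
\item all other changes happen at ticks. A tick moves boxes of total size $O(JK)$, and transfers boxes of total size at most $3K$ between body and front.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Keys.} Between operations, the \emph{key} of a box is the total size of the boxes at or above it in its stack. During a push, the new box starts with key $0$, and all keys in its stack grow at unit rate. During a pop they shrink at unit rate, and the top box leaves with key $0$.

The keys in a stack of size-$\sigma$ boxes are spaced $\sigma$ apart, and only one stack is active at a time. In particular, one operation takes at most one key across any given threshold. Hence, for every $z\ge0$:
\begin{itemize}
\item[(K1)] the boxes with key at most $z$ have total size at most $tz+K$;
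\item[(K2)] within a time span $T$, the boxes whose key passes between $[0,z]$ and $(z,\infty)$ have total size at most $T+2K$.
\end{itemize}

\emph{Implementation.} The boxes form \emph{zones} $Z_J,\dots,Z_1,Z_0$ from left to right, where $Z_0$ is the front. For $1\le j\le J$, \emph{divider} $j$ separates $Z_j$ from $Z_{j-1}$. A box \emph{belongs} left of divider $j$ if its key exceeds $8T_j$, and right of it otherwise.

Divider $j$ works in \emph{rounds} of $2^j$ ticks, that is, of duration $T_j$. The first round starts at time $\omega-T_0$ with an empty store. At the start of a round, the boxes that are left of the divider but belong right of it form its \emph{left train}. Its \emph{right train} is defined symmetrically. Membership is fixed for the round.

The \emph{lag} of a train is the total size of the non-members between the divider and the member farthest from it. At every tick, each nonempty train in the body takes one \emph{step}. Take the shortest run of consecutive boxes that starts at the farthest member, extends toward the divider, and either reaches the divider or contains non-members of total size at least $21K$. Move the members in this run to its end nearest the divider, and preserve the order of the non-members.

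In the last tick of the round, after the steps, the two trains swap sides. We will show that their lags are then zero, so this exchanges two adjacent runs. The right train of divider $1$ lies in the unordered front and needs no steps. New rounds start after all swaps of the tick.

\emph{Invariants.} Assume inductively that all swaps so far were possible. A box crosses a divider only in a swap. So each box is on the side of divider $j$ where it belonged at the start of the last completed round, or on the right if it is newer than that. Since that start was at most $2T_j$ ago,
\begin{equation}\label{eq:sides}
\text{keys left of divider $j$ exceed $6T_j$, and keys right of it are at most $10T_j$.}
\end{equation}
This also holds in the first round, when all boxes are on the right. Taking $j=1$ gives (ii). By (K1) and \eqref{eq:sides}, zone $Z_j$ has size at most $10tT_{j+1}+K\le21\cdot2^jK$ for $j<J$. The same bound holds for $Z_J$ because $tK=2^JK$. Taking $j=0$ gives (i).

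The key of a member of a train of divider $j$ crossed $8T_j$ during the previous round. By (K2) and $T_j\le K$, the two trains have total size at most $3K$. Moreover, the keys of their members stay in $(6T_j,10T_j]$ throughout the round. These ranges are disjoint for different $j$. Thus members are not popped, no box is in two trains, and by \eqref{eq:sides} the left train lies in $Z_j$ and the right train in $Z_{j-1}$. A step moves boxes of total size at most $25K$, and a swap at most $3K$. This gives (iii).

It remains to show that the lags vanish in time. The left train of divider $j$ starts with lag at most $21\cdot2^jK$. Each of its $2^j$ steps reduces the lag by at least $21K$ or makes it zero. Only two other events affect $Z_j$ during the round. A step of the right train of divider $j+1$ moves its own members leftward and preserves the order of all other boxes. A swap at divider $j+1$ changes only the left end of $Z_j$. Neither event increases the lag. The argument for right trains in the body is symmetric.
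\end{proof}

\subsection{Few objects}\label{sec:few}

\begin{lemma}\label{lem:few}
Let $1\le A\le W$, where $N=AW\ge4$ is an integer. Suppose that all sizes are at least $1$ and that the volume $V$ is at most $N$. There is an allocator that keeps the objects in $[0,V+2)$, always has overhead $W\polylog N$, and has expected overhead $A\polylog N$. Without the last requirement it can be made deterministic.
\end{lemma}

\begin{proof}
Round the sizes up to multiples of $1/N$, which adds at most $1$ to the volume. Pack the objects of size at least $W$ at the left end. When one of them is updated, shift everything to its right, at overhead $O(N/W)=O(A)$. We now consider only the other objects.

Let $L=\log N$, and run Lemma~\ref{lem:bundle}. Keep each bundle in a box of the same size, in a store with $t=\Theta(AL^3)$ and $K=\Theta(WL^2)$. Choose the constants so that the conditions on the store hold and the loose objects have total size at most $K$. To create a bundle, push a box containing it. To dissolve a bundle, exchange it with the contents of the top box of its stack, and pop that box.

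The front boxes and the loose objects are \emph{items} of total size at most $22K$. An \emph{inner allocator} places them, measuring locations from the right end of the body. In the deterministic version it repacks them without gaps after every change. In the randomized version it is the allocator of Lemma~\ref{lem:jin} with memory length $23K$ and $\delta=1/(23K)$. When items are replaced by others, we pass it the deletions first. It wastes length at most $1$, so all objects lie in $[0,V+2)$.

Consider an update of size $\mu$. Its operations have total size $\tau=O(L^2\mu)$, so it contains $q\le1+\tau/T_0$ ticks. The exchanges cost $O(\tau)$, and the ticks move boxes of total size $O(qLK)$. The objects that belong to an item at some time during the update have total size $O(K+qK+\tau)$. Whatever the inner allocator does, the cost is therefore
\[
O\big((q+1)LK+\tau\big)=O(LK+Lt\tau)=O(WL^3+AL^6\mu).
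\]
Since $\mu\ge1$, this is the worst-case bound.

For the expected bound, choose the offset $\omega$ uniformly. The clock depends only on the update sequence, so $\Ex[q]\le\tau/T_0=t\tau/K$. Conditioned on $\omega$, the inner allocator receives a fixed sequence of updates. Those that fall within our update have total size $O(\tau+qK)$. In addition, each tick may shift all items, at cost $O(K)$. The expected cost is thus $(\tau+K\Ex[q])\polylog N\le\mu A\polylog N$.
\end{proof}

\subsection{Polynomially many objects}\label{sec:many}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $2^h=128/\eps$, and let $s_0$ be the largest power of two that is at most $\eps/(400h)$. We use copies of Lemma~\ref{lem:few} with $\eps^{-1}\le N=O(\lambda/\eps)$. Each copy has the parameters $A$ and $N/A=\Ot(W)$.

\emph{Layout.} The objects larger than $s_0$ go into one copy, with unit length $s_0$ and $N=1/s_0$. If their volume is $V^*$, their region is the prefix of length $s_0(\lceil V^*/s_0\rceil+2)$.

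For $s=s_0,s_0/2,\dots,2\eps^d$, \emph{scale} $s$ consists of the objects with size in $(s/2,s]$. Let $V_s$ be its volume. Its region $I_s$ consists of
\[
n_s=\big\lceil(1+8\cdot2^{-h})V_s/s\big\rceil+20h
\]
cells of length $s$. These regions follow the prefix consecutively, in decreasing order of $s$, so the endpoints of $I_s$ are multiples of $s$. The total length of all regions is at most
\[
V+8\cdot2^{-h}+3s_0+2(20h+1)s_0\le V+\eps/4.
\]

Apply Lemma~\ref{lem:fold} to $I_s$ with cells of length $s$. Each arm runs a copy of Lemma~\ref{lem:few} with unit length $s/2$ and $N=2^h$. The copy starts at the midpoint of the arm's segment and grows away from it. We maintain that an arm of $r$ cells holds either nothing or volume at most $(r-1)s$. This keeps the copy inside the arm.

An arm with volume at most $(r-2)s$ can accept another object. Such an arm exists whenever the arms hold total volume at most $V_s$. Otherwise, by Lemma~\ref{lem:fold}(i) and (ii), they would hold more than
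\[
s\big(n_s-2-2(2n_s2^{-h}+4h)\big)=s\big((1-4\cdot2^{-h})n_s-8h-2\big)\ge V_s .
\]

\emph{Updates.} If the update is a deletion, first pass it to the copy that holds the object. Then recompute the regions and arms for the new volumes. From each arm that violates its bound, remove the oldest objects until the bound holds again. This removes at most two objects per cell that the arm lost. Finally, insert the removed objects and the new object, if any. An object of scale $s$ goes to the leftmost arm of $I_s$ that can accept it.

An update of size $\mu$ changes the length of its own region by $O(\mu)$ and shifts the later regions by the same amount. So each affected $I_s$ changes by $O(\mu/s)$ additions and removals of end cells. By Lemma~\ref{lem:fold}(iii), its arms lose $O(h\mu/s)$ cells. Over the $O(\lambda)$ scales, the copies therefore receive updates of total size $O(\lambda^2\mu)$. These updates do not depend on the random choices of the copies, so both bounds of Lemma~\ref{lem:few} carry over.
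\end{proof}

\subsection{Tiny objects}\label{sec:tiny}

We now prove Lemma~\ref{lem:window}. Let $\eta=\eps/64$ and $P_b=u\eta^{b-2}$ for $b\ge0$. Thus $P_2=u$, $P_1=O(\eps^3)$ and $P_0=O(\eps^2)$.

\paragraph*{Bands.}
For $b\ge1$, \emph{band} $b$ consists of the objects with size in $(P_{b+2},P_{b+1}]$. Only finitely many bands are needed, because an object occupies at least one of the original slots. Round each size in $(2^i,2^{i+1}]$ up to a multiple of $\eta2^i$. This inflates sizes by a factor of at most $1+\eta$, and leaves $\kappa=\eta^{-1}\log\eta^{-1}$ sizes per band. Let $V_b$ be the rounded volume of band $b$.

\paragraph*{Frames.}
A \emph{block of order $b$} is an interval $[iP_b,(i+1)P_b)\subseteq[0,1)$ with $i$ an integer. Any two blocks are nested or disjoint. A \emph{frame of order $b$} is a container that sits on a block of order $b$. Frames may be nested. A frame is \emph{clean} if no frame of higher order lies inside it. A block of order $b$ is \emph{vacant} if it is not contained in any frame of order at most $b$.

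We create frames only on vacant blocks and move them only to vacant blocks. Consequently, \emph{no frame enters a frame that stays in place}, and clean frames are pairwise disjoint. Objects are stored only in clean frames. A frame that moves carries its own objects, but not the frames nested in it. We will maintain that
\begin{equation}\label{eq:load}
\text{the lengths of all frames sum to at most }1-\eps/8.
\end{equation}
In particular, vacant blocks of every order exist.

\begin{lemma}[Relocation]\label{lem:reloc}
Assume \eqref{eq:load}. Any frame $Q$ of order $b$ can be moved to a vacant block, together with moves of frames of higher order, so that every moved frame ends up clean. The total length moved is at most $(1+\ln(8/\eps))P_b$.
\end{lemma}

\begin{proof}
Let $m_b$ be the total length of the frames of order $b$, and let $\rho_b=1-\sum_{i\le b}m_i\ge\eps/8$. Define, from the highest order downward,
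\[
\phi_b=1+\frac1{\rho_b}\sum_{i>b}m_i\phi_i .
\]
Moving frames changes none of these numbers. We have
\[
\rho_b(\phi_b-1)=m_{b+1}\phi_{b+1}+\rho_{b+1}(\phi_{b+1}-1)=\rho_b\phi_{b+1}-\rho_{b+1},
\]
so $\phi_b-\phi_{b+1}=1-\rho_{b+1}/\rho_b\le\ln(\rho_b/\rho_{b+1})$. Since $\phi$ equals $1$ at the highest order, summing gives $\phi_b\le1+\ln(8/\eps)$.

Give each frame of order $i$ the weight $\phi_iP_i$. We show by downward induction on $b$ that the length moved is at most the weight of $Q$. The vacant blocks of order $b$ have total length at least $\rho_b$. The frames of higher order have total weight $\rho_b(\phi_b-1)$. So some vacant block $D$ contains frames of total weight at most $(\phi_b-1)P_b$.

Move $Q$ to $D$, and relocate the frames inside $D$ one at a time by induction. No block inside $D$ is vacant any longer. So each of these frames leaves $D$ for good, and its relocation does not disturb the frames still waiting there. The total length moved is at most $P_b+(\phi_b-1)P_b$.
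\end{proof}

\paragraph*{Pages.}
Band $b$ owns $n_b$ clean frames of order $b$, called \emph{pages}. A nonempty page is divided into slots for objects of a single size. For each size we keep all nonempty pages full, with at most one exception. A deletion restores this by moving at most one object of the same size. A full page holds volume at least $(1-\eta)P_b$, so the band needs at most
\[
g_b=\frac{V_b}{(1-\eta)P_b}+\kappa
\]
pages.

\paragraph*{Jobs.}
New clean frames are produced gradually, by \emph{jobs}. At most one job of each order $b\ge0$ runs at a time. It creates a frame $F$ of order $b$, its \emph{claim}, and proceeds as follows.
\begin{enumerate}
\item While $F$ contains a frame $Q$ of order $b+1$:
\begin{enumerate}[label=(\alph*)]
\item create a frame $Q'$ of order $b+1$, the \emph{pad};
\item while $Q'$ contains another frame, relocate that frame by Lemma~\ref{lem:reloc};
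\item move the objects of $Q$, one at a time, to the same offsets in $Q'$;
\item discard $Q$, and let $Q'$ take over its role as a page or as a claim.
\end{enumerate}
\item While $F$ contains another frame, relocate that frame by Lemma~\ref{lem:reloc}.
\end{enumerate}
A \emph{step} is one relocation or one move in (c). Its \emph{size} is the length of the relocated frame or the size of the moved object. Everything else that a job does is free. A step has size at most $P_{b+2}$, and it costs $O(\lambda)$ times its size.

Updates and other jobs may run between steps, so we add two rules. Once the pad is clean, any object that band $b+1$ puts into page $Q$ goes to the same offset in $Q'$. If band $b+1$ discards page $Q$ because it is empty, the job discards the pad and ends that iteration. Other jobs may also relocate $F$, $Q$ or $Q'$, or replace $F$ by their own pad. The affected frame is then clean, and the job simply continues.

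\begin{lemma}\label{lem:job}
The steps of a job of order $b$ have total size at most $5P_b$.
\end{lemma}

\begin{proof}
Only claims and pads can fail to be clean, and there is at most one of each per order. So the frames of higher order inside a block of order $i$ have total length at most $P_i+2\sum_{i'>i}P_{i'}\le2P_i$. The set of frames inside $F$ only shrinks, and the same holds for a pad. Hence the first loop has at most $P_b/P_{b+1}$ iterations. Each spends at most $2P_{b+1}$ in (b) and at most $P_{b+1}$ in (c). The second loop spends at most $2P_b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
\emph{Updates.} For each band $b$, a job of order $b$ is always running. When it finishes, its claim becomes a page and the next job starts on any vacant block. Let $z_b$ be the total size of the steps that the current job has taken. We maintain
\begin{equation}\label{eq:supply}
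n_b+\frac{z_b}{5P_b}\ge g_b+1\qquad\text{and}\qquad n_b<g_b+2 .
\end{equation}
By Lemma~\ref{lem:job}, the first inequality implies $n_b\ge g_b$, and finishing a job does not decrease its left side.

An insertion of rounded size $\mu$ into band $b$ raises $g_b$ by at most $2\mu/P_b$. Before placing the object, run jobs of order $b$ just until the first inequality holds for the new $g_b$. The steps have total size at most $10\mu+P_{b+2}\le11\mu$, so they cost $O(\lambda\mu)$. A page is added only while $n_b<g_b+1$, which preserves the second inequality. After a deletion, discard empty pages while $n_b\ge g_b+2$. This restores \eqref{eq:supply} at no cost.

\emph{The window.} We cover the complement of the window by clean frames of order $0$, which hold no objects. View the moves of the endpoints as continuous, and divide them into \emph{periods} of total distance $P_0$. A block of order $0$ is \emph{wanted} in a period if it meets $[0,x+2P_0)\cup[y-2P_0,1)$ at the start of that period. We ensure that all wanted blocks carry clean frames when the period ends.

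At the start of a period, discard the frames of order $0$ on unwanted blocks. At most two wanted blocks lack a frame, one on each side, and they are vacant. Run jobs on these blocks, one after the other. Until the jobs finish, keep the total size of their steps at least ten times the distance moved in the period. By Lemma~\ref{lem:job} they finish in time. A move by $\Delta$ triggers steps of total size at most $10\Delta+P_2$, so it costs $O(\lambda(\Delta+u))$.

A block that meets the complement of the window during a period is wanted in that period and in the previous one. So it carries a clean frame, and all objects lie in the window.

\emph{Initialization and space.} Initially, create frames on all wanted blocks. Then, for $b=1,2,\dots$, create $\kappa+1$ pages of order $b$. All these frames are clean, and \eqref{eq:supply} holds.

It remains to check \eqref{eq:load}. The frames of order $0$ have total length at most $1-(y-x)+7P_0$. Counting the claim and the pad, there are at most $g_b+4$ frames of each order $b\ge1$. So the total length is at most
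\[
1-(y-x)+7P_0+\frac{1+\eta}{1-\eta}V+2(\kappa+4)P_1
\le1-\frac\eps4+3\eta+O(\lambda\eps^2)\le1-\frac\eps8 .\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lb}

We prove both parts of Theorem~\ref{thm:lb} together. All sizes and locations in this section are integers.

\subsection{Hard update sequences}

Let $C=10^4$, $n=CAW$ and $m=n/5$. The sequence starts by inserting $n$ objects of size $a$, which we call round $0$. Each round $r=1,\dots,n$ deletes an object of size $a$ and inserts one of size $a+1$. Objects of these two sizes are \emph{regular}.
\begin{itemize}
\item For part (a), let $a=20W$ and $M=n(a+1)+W$. There are no other objects.
\item For part (b), let $a=20n$. Round $0$ also inserts a \emph{wall} of size $H=2Wa+a/2$ and a \emph{finger} of size $f_0$, where $f_r=3a/2-r$. Round $r\ge1$ begins by deleting the finger and ends by inserting a finger of size $f_r$. Let $M=na+H+f_0+W$.
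\end{itemize}
The ratio $M/W$ is $O(AW)$ in part (a) and $O(A^2W)$ in part (b). It therefore suffices to derive a contradiction from the assumption
\[
\eps\le W/M .
\]
Under this assumption the sequence is legal, because its volume never exceeds $M-W$. After each round, at most $W$ empty slots lie left of any object. In part (a) this follows from resizability, and in part (b) there are only $W$ empty slots. Also, $\eps\le W/(na)\le1/(20n)$.

Let $\caG$ be the event that every update in rounds $1,\dots,n$ has overhead at most $W$. There are at most $4n$ such updates, so $\Pr[\caG]\ge4/5$. They have size at most $3a/2$, so on $\caG$ they never move the wall. Call a regular object \emph{touched} in a round if it is moved, inserted or deleted, and let $Y_r$ count the objects touched in round $r$. Then $Y_r$ is at most $3/2$ times the sum of at most four overheads. Hence
\begin{equation}\label{eq:Y}
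Y_r\le6W\ \text{ on }\caG,\qquad\text{and}\qquad\Ex[Y_r\mathbf 1_{\caG}]\le6A .
\end{equation}

In part (b), if fewer than $n/2$ regular objects lie left of the wall after round $0$, we read the memory from right to left throughout the analysis. So we may assume that at least $n/2$ do.

\subsection{Analysis}

After round $r$, rank the regular objects $1,\dots,n$ from left to right. For the object of rank $i$, let $B_i$ count the objects of size $a+1$ to its left, and let $G_i\in[0,W]$ count the empty slots to its left. Put $q_i=B_i+G_i$. Let $\pi_i,\chi_i\in\{0,1\}$ indicate whether the finger and the wall, respectively, lie to its left. Its location is
\begin{equation}\label{eq:loc}
(i-1)a+q_i+\pi_if_r+\chi_iH .
\end{equation}
In part (a), $\pi_i=\chi_i=0$ and the last two terms are absent. Define the potential $\Phi_r=\sum_{i\le m}q_i$, and let $\Pi_r$ be the value of $\pi_m$ after round $r$.

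\begin{lemma}\label{lem:drift}
On $\caG$, we have $\Phi_r-\Phi_{r-1}\le7WY_r+m\Pi_r$ for all $1\le r\le n$.
\end{lemma}

\begin{proof}
Consider a regular object that is not touched in round $r$. Let $i,q,\pi$ be its values before the round, and let $i',q',\pi'$ be its values after it. Only touched objects can change the number of objects of size $a+1$ to its left, so $|q'-q|\le Y_r+W\le7W$. Neither this object nor the wall moves, so \eqref{eq:loc} gives
\[
0=(i'-i)a+(q'-q)+\pi'f_r-\pi f_{r-1}.
\]
If $\pi\ne\pi'$, we are in part (b), and the right side is within $7W+n<a/2$ of an odd multiple of $a/2$. This is impossible. So $\pi=\pi'$, and the equation reads $0=(i'-i)a+(q'-q)-\pi'$. Since $7W+1<a$, we get $i'=i$ and $q'-q=\pi'$.

Thus untouched objects keep their ranks. Those of rank at most $m$ each add at most $\Pi_r$ to the potential. At most $Y_r$ ranks are not held by untouched objects. So the left-to-right sequence of regular sizes changes in at most $Y_r$ places, and every $B_i$ changes by at most $Y_r\le6W$. Each of these remaining ranks therefore adds at most $7W$.
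\end{proof}

The next lemma shows that the finger usually stays close to the wall.

\begin{lemma}\label{lem:pin}
For all $1\le r\le n$, we have $\Pr[\caG\text{ and }\Pi_r=1]\le61/C$.
\end{lemma}

\begin{proof}
Only part (b) needs a proof. Let $D_r$ count the regular objects between the finger and the wall after round $r$. On $\caG$, the wall still has at least $na/2$ slots to its left. The finger and the empty slots account for at most $2a$ of them, so at least $(na/2-2a)/(a+1)\ge2n/5$ regular objects lie left of the wall. If also $\Pi_r=1$, then $D_r\ge2n/5-m=n/5$. It thus suffices to bound $\Pr[D_r\ge n/5]$.

The allocator is online, so the distribution of $D_r$ does not depend on the updates that follow round $r$. Consider the continuation that deletes the wall and the finger, and then inserts one object of size $H+f_r=(2W+2)a-r$. This continuation is legal.

Before it, each object counted by $D_r$ has exactly one of the wall and the finger to its left. By \eqref{eq:loc}, its location is within $n+W\le2n$ of an odd multiple of $a/2$. Afterward, the location of every regular object is within $2n$ of a multiple of $a$. Since $4n<a/2$, all $D_r$ objects have moved.

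The three updates have size at most $4Wa$. If their overheads are $X_1,X_2,X_3$, then $D_r\le4W(X_1+X_2+X_3)$. Markov's inequality applied to $\sum_j\min\{X_j,W\}$ now gives
\[
\Pr[D_r\ge n/5]\le3\eps+\frac{12AW}{n/5}\le\frac{61}C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
After round $0$ every $B_i$ is $0$, and after round $n$ we have $B_i=i-1$. Hence
\[
\Phi_n-\Phi_0\ge m(m-1)/2-mW\ge0.49\,m^2 .
\]
Sum Lemma~\ref{lem:drift} over $r$, multiply by $\mathbf 1_{\caG}$, and take expectations. By \eqref{eq:Y} and Lemma~\ref{lem:pin},
\[
\frac{n^2}{100}\le\frac45\cdot0.49\,m^2\le42\,nAW+\frac{61\,mn}{C}\le\frac{55\,n^2}{C}.
\]
This is false for $C=10^4$.
\end{proof}

\subsection{Resizable allocators that never fail}

The last result explains why Theorem~\ref{thm:trade} has two parts.

\begin{proposition}\label{prop:strict}
If a resizable allocator has overhead at most $W$ with probability one, for all $M$ and all sizes, then $W=\Omega(\eps^{-1})$.
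\end{proposition}

\begin{proof}
Assume that $W$ is an integer and $\eps\le1/16$. Let $k=\lfloor1/(8\eps)\rfloor$, $g=(W+1)^k$ and $M=\lfloor g/\eps\rfloor$, so that $\eps M\le g$. In stage $i=1,\dots,k$, insert objects of size $(W+1)^i$ and total volume $4g$. This is legal because $4gk\le(1-\eps)M$.

After any stage, the objects of the $j$ largest sizes lie in $[0,(4j+1)g)$. Indeed, the adversary could now delete all smaller objects. None of these deletions can move the larger objects, and resizability must hold afterward.

Fix $j<k$, and consider the objects of the $j$-th largest size before the last stage. They lie in $[0,(4j+1)g)$. After the last stage, this interval holds volume $4jg$ of larger objects. So at least $3g$ of their volume has moved. In total, the last stage inserts volume $4g$ and moves volume at least $3g(k-1)$. Hence $W\ge3(k-1)/4$.
\end{proof}

\section{Conclusion and open questions}\label{sec:con}

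For resizable allocators, the product of expected overhead and high-probability overhead is at best $\widetilde\Theta(\eps^{-1})$, and every split of this product with $A\le W$ is achievable. Several questions remain.

\paragraph*{Unrestricted allocators.}
Without resizability, the optimal worst-case exponent lies between $1/3$ and $1/2$, and we have not determined it. By Theorem~\ref{thm:lb}(a), any improvement on $1/2$ must give up resizability, even on objects of size $\Omega(\eps M)$.

\paragraph*{The threshold for tiny objects.}
Objects of size at most $\eps^4M$ admit logarithmic worst-case overhead, while our polynomial lower bounds in Theorem~\ref{thm:lb} use sizes $\Omega(\eps M)$. Where in between does the behavior change?

\paragraph*{Logarithmic factors and time complexity.}
We have not optimized the polylogarithmic factors. At $A=1$ they exceed those of \cite{Jin26}. We have also counted only data movement, and not the time needed to choose the moves. A time-efficient version would need fast implementations of Lemmas~\ref{lem:static} and~\ref{lem:reloc}.

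\end{document}
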